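\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title[Radius of analyticity for 1d Dirac--Klein--Gordon]{A short proof of an algebraic lower bound on the radius of analyticity for the 1d Dirac--Klein--Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Selberg and Tesfahun proved that the radius of spatial analyticity of solutions to the Dirac--Klein--Gordon system on the line decays no faster than $t^{-4}$. We give a short elementary proof. It uses the charge and energy identities, the Cauchy--Schwarz inequality, and one induction on the number of derivatives. It needs no local theory in analytic spaces and no iteration in time, and it treats all masses at once. It also gives the better bound $t^{-2}$, and $|t|^{-1}$ when the scalar field is massless.
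\end{abstract}

\maketitle

\section{Introduction}

The Dirac--Klein--Gordon system on $\R^{1+1}$, with masses $M,m\ge0$, is
\[
(-i\gamma^0\partial_t-i\gamma^1\partial_x+M)\psi=\phi\psi,\qquad
(\partial_t^2-\partial_x^2+m^2)\phi=\psi^*\gamma^0\psi .
\]
Here $\phi$ is real and $\psi=(u,v)$ takes values in $\C^2$. As in \cite{ST} we take
$\gamma^0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\gamma^1=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so the system reads
\begin{equation}\label{DKG}
\begin{gathered}
(\partial_t+\partial_x)u=i(\phi-M)v,\qquad
(\partial_t-\partial_x)v=i(\phi-M)u,\\
(\partial_t^2-\partial_x^2+m^2)\phi=2\re(\bar uv).
\end{gathered}
\end{equation}
For $\sigma>0$ and $s\in\R$, let $G^{\sigma,s}$ be the space with norm
\[
\|f\|_{G^{\sigma,s}}=\bigl\|e^{\sigma|\xi|}(1+\xi^2)^{s/2}\widehat f(\xi)\bigr\|_2 ,
\]
where the Fourier transform is unitary and $\|\cdot\|_2$ is the norm of $L^2(\R)$. Its elements extend holomorphically to the strip $|\operatorname{Im}z|<\sigma$. Clearly
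\begin{equation}\label{emb}
G^{\sigma,s}\subset G^{\sigma/2,s'}\quad\text{continuously, for all } s,s'\in\R .
\end{equation}

Data in these spaces lie in every Sobolev space $H^k$. For such data it is classical \cite{Ch,Bo} that \eqref{DKG} has a unique global solution, smooth in time with values in every $H^k$. As in \cite{ST}, the theorem concerns this solution. We use no bound on it from the literature, and Section~\ref{sec:global} shows that its global existence also follows from our estimates.

\begin{theorem}\label{main}
Let $M,m\ge0$, $\sigma_0>0$ and $r,s\in\R$. Suppose that
\[
(\psi,\phi,\partial_t\phi)(0)\in G^{\sigma_0,s}\times G^{\sigma_0,r}\times G^{\sigma_0,r-1}.
\]
Then for all $t\in\R$ the solution of \eqref{DKG} satisfies
\[
(\psi,\phi,\partial_t\phi)(t)\in G^{\sigma(t),s}\times G^{\sigma(t),r}\times G^{\sigma(t),r-1},
\qquad
\sigma(t)=\frac{c}{(1+|t|)(1+m|t|)} .
\]
The constant $c>0$ depends only on $m,\sigma_0,r,s$ and the norm of the data.
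\end{theorem}

\subsection*{Previous results}
Selberg and Tesfahun \cite[Theorem 1]{ST} proved this statement with $\sigma(t)\ge c/t^4$ as $|t|\to\infty$, and with $c$ depending also on $M$. To my knowledge theirs is the best bound, and the only proof of it, in the literature. They report that the method of Bona, Gruji\'c and Kalisch \cite{BGK} gives only $|t|^{-8-\varepsilon}$. The general theory of semilinear symmetric hyperbolic systems \cite{CDN} gives a bound that decays at least exponentially. In two space dimensions an exponential bound is due to Selberg \cite{Se2}.

\subsection*{What is new}
The main contribution is a simpler proof. The argument in \cite{ST} has five parts:
\begin{enumerate}
\item a bilinear null form estimate, transferred to $G^{\sigma,s}$;
\item a contraction argument in $G^{\sigma,s}$, with an optimized existence time;
\item an almost conservation law for the local solution;
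\item an iteration over about $T^3$ time steps to reach time $T$;
\item a separate argument for $m=0$.
\end{enumerate}
Here parts (2)--(5) disappear, and part (1) is replaced by an application of the Cauchy--Schwarz inequality (Lemma~\ref{tri}). We apply the ordinary charge and energy identities to the $n$th derivatives of the solution, on the whole interval $[0,T]$ at once. The undifferentiated potential $\phi-M$ is real, so it drops out and is never estimated. What remains bounds the $n$th derivative of $\psi$ by quantities of order less than $n$, and an induction on $n$ finishes the proof.

The rate in Theorem~\ref{main} is also new, as is the independence of $M$. The complete proof is in Sections~\ref{sec:ineq} and~\ref{sec:proof}. Section~\ref{sec:bessel}, which is not needed for it, improves $t^{-2}$ to $|t|^{-3/2}$. I do not claim that any of these rates is optimal.

\subsection*{Credit}
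The charge flux through characteristics was used by Huh \cite{Hu} to prove global existence for the Gross--Neveu model; see also \cite[Section 2]{Se1}. Mixed norms along characteristics appear in \cite{MNT,Ca}. That one trilinear expression governs both equations of the system is an observation of D'Ancona, Foschi and Selberg \cite{DFS}. Summing normalized derivatives is Cauchy's method of majorants, and truncated sums of this kind were used for persistence of analyticity by Kato and Masuda \cite{KM}.

\section{Three elementary inequalities}\label{sec:ineq}

Fix $T>0$. Put $S=[0,T]\times\R$ and write $\iint$ for the integral over $S$. Suprema in $t$ are over $[0,T]$. In this section, spinors $\psi=(u,v)$ and real scalar fields $w$ are arbitrary smooth functions of $t\in[0,T]$ with values in every $H^k$.

For a spinor, let $D(\psi)^2$ be the largest of the three numbers
\[
\sup_t\int_\R|\psi(t,x)|^2\,dx,\qquad
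\sup_{y\in\R}\int_0^T|u(t,y-t)|^2\,dt,\qquad
\sup_{y\in\R}\int_0^T|v(t,y+t)|^2\,dt .
\]
For a scalar field, put $p=w_t-w_x$, $q=w_t+w_x$, and
\[
P(y)=\sup_t|p(t,y+t)|,\quad Q(y)=\sup_t|q(t,y-t)|,\quad
W(w)^2=\|P\|_2^2+\|Q\|_2^2 .
\]
We also write
\[
|\partial w|=\max(|w_t|,|w_x|)=\tfrac12(|p|+|q|),\qquad
E_w(t)=\int_\R(p^2+q^2+2m^2w^2)\,dx .
\]
Note that $\|w_t(t)\|_2$ and $\|w_x(t)\|_2$ are at most $W(w)$.

\begin{lemma}[Charge]\label{charge}
Suppose $(\partial_t+\partial_x)u=iVv+f$ and $(\partial_t-\partial_x)v=iVu+g$, where $V$ is real-valued. Then
\[
D(\psi)^2\le\|\psi(0)\|_2^2+2\iint\bigl(|uf|+|vg|\bigr).
\]
\end{lemma}

\begin{proof}
Since $iV(\bar uv+\bar vu)$ is purely imaginary,
\[
\partial_t(|u|^2+|v|^2)+\partial_x(|u|^2-|v|^2)=R,\qquad R:=2\re(\bar uf+\bar vg).
\]
Integrating in $x$ gives $\frac{d}{dt}\int_\R|\psi|^2\,dx=\int_\R R\,dx$ and, for each $y$,
\begin{align*}
\frac{d}{dt}\int_{-\infty}^{y-t}|\psi|^2\,dx+2|u(t,y-t)|^2&=\int_{-\infty}^{y-t}R\,dx,\\
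\frac{d}{dt}\int_{y+t}^{\infty}|\psi|^2\,dx+2|v(t,y+t)|^2&=\int_{y+t}^{\infty}R\,dx.
\end{align*}
Now integrate these three identities in time.
\end{proof}

\begin{lemma}[Energy]\label{energy}
Suppose $(\partial_t^2-\partial_x^2+m^2)w=F$. Then
\[
W(w)^2\le(1+mT)\Bigl(E_w(0)+4\iint|\partial w|\,|F|\Bigr).
\]
\end{lemma}

\begin{proof}
Let $K=E_w(0)+4\iint|\partial w||F|$. The energy identity $E_w'=4\int w_tF\,dx$ gives $E_w(t)\le K$. Since $(\partial_t+\partial_x)p=F-m^2w$, we have
\[
P(y)^2\le p(0,y)^2+2\int_0^T\bigl(|p||F|+m^2|p||w|\bigr)(t,y+t)\,dt .
\]
Since $(\partial_t-\partial_x)q=F-m^2w$, the same holds for $Q$ and $q$ along the line $x=y-t$. Add the two inequalities, integrate in $y$, and use
$2m^2(|p|+|q|)|w|\le m(p^2+q^2+2m^2w^2)$. This gives
\[
W(w)^2\le K+m\int_0^TE_w(t)\,dt\le(1+mT)K.\qedhere
\]
\end{proof}

\begin{lemma}[Interaction]\label{tri}
For any scalar field $w$ and spinors $\psi=(u,v)$, $\tilde\psi=(\tilde u,\tilde v)$,
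\[
\iint|\partial w|\,|u|\,|\tilde v|\le\sqrt T\;W(w)\,D(\psi)\,D(\tilde\psi).
\]
\end{lemma}

\begin{proof}
Substituting $x=y+t$, we get
\[
\|p\tilde v\|_{L^2(S)}^2\le\int_\R P(y)^2\int_0^T|\tilde v(t,y+t)|^2\,dt\,dy\le W(w)^2D(\tilde\psi)^2 .
\]
Also $\|u\|_{L^2(S)}\le\sqrt T\,D(\psi)$. By Cauchy--Schwarz, $\iint|p||u||\tilde v|$ obeys the stated bound. So does $\iint|q||u||\tilde v|$, on pairing $q$ with $u$ and substituting $x=y-t$. Take the average of the two.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The map $(u,v,\phi)(t,x)\mapsto(\bar v,\bar u,\phi)(-t,x)$ preserves \eqref{DKG} and the norm of the data. So it suffices to consider a time $T>0$.

For a function $f$ and $n\ge0$, write $f_n=\partial_x^nf/n!$. Leibniz's rule becomes $(fg)_n=\sum_{j+k=n}f_jg_k$. By Plancherel's theorem,
\begin{equation}\label{series}
\|f\|_{G^{\sigma,0}}\le\sum_{n\ge0}\sigma^n\|f_n\|_2\le2\|f\|_{G^{2\sigma,0}} .
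\end{equation}
For the first inequality expand $e^{\sigma|\xi|}$ in a power series. For the second use $(\sigma|\xi|)^n/n!\le2^{-n}e^{2\sigma|\xi|}$. Put
\[
a_n=D(\psi_n),\quad b_n=W(\phi_n),\quad
\alpha_n=\|\psi_n(0)\|_2,\quad\beta_n=E_{\phi_n}(0)^{1/2},\quad\mu=1+mT .
\]
These numbers are finite, by Lemmas~\ref{charge} and~\ref{energy} and the smoothness of the solution. By \eqref{series} and \eqref{emb}, there are constants $\alpha,\beta>0$, depending only on $m,\sigma_0,r,s$ and the norm of the data, such that
\[
\sum_{n\ge0}(\sigma_0/4)^n\alpha_n\le\alpha,\qquad
\sum_{n\ge0}(\sigma_0/4)^n\beta_n\le\beta .
\]

\subsection*{Step 1: a recursion}
Apply $\partial_x^n/n!$ to \eqref{DKG}. Since $\phi_{j+1}=\partial_x\phi_j/(j+1)$,
\begin{align*}
(\partial_t+\partial_x)u_n&=i(\phi-M)v_n+i\sum_{j+k=n-1}\frac{\partial_x\phi_j}{j+1}\,v_k,\\
(\partial_t-\partial_x)v_n&=i(\phi-M)u_n+i\sum_{j+k=n-1}\frac{\partial_x\phi_j}{j+1}\,u_k,\\
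(\partial_t^2-\partial_x^2+m^2)\phi_n&=2\re\sum_{j+k=n}\bar u_jv_k .
\end{align*}
The first two sums are empty when $n=0$. Apply Lemma~\ref{charge} with $V=\phi-M$, apply Lemma~\ref{energy}, and estimate each resulting integral by Lemma~\ref{tri}. We obtain
\[
a_n^2\le\alpha_n^2+4\sqrt T\,a_n\sum_{j+k=n-1}b_ja_k,\qquad
b_n^2\le\mu\beta_n^2+8\mu\sqrt T\,b_n\sum_{j+k=n}a_ja_k .
\]
For nonnegative numbers, $z^2\le X^2+Yz$ implies $z\le X+Y$. As $\mu\ge1$, it follows that
\begin{equation}\label{rec}
a_n\le\alpha_n+4\sqrt T\sum_{j+k=n-1}b_ja_k,\qquad
b_n\le\mu\Bigl(\beta_n+8\sqrt T\sum_{j+k=n}a_ja_k\Bigr).
\end{equation}

\subsection*{Step 2: summation}
Choose
\[
\sigma=\frac{c_1}{(1+T)\mu},\qquad
c_1=\min\Bigl(\frac{\sigma_0}4,\ \frac1{8\beta+256\alpha^2}\Bigr),
\]
and let $A_N=\sum_{n=0}^N\sigma^na_n$ and $B_N=\sum_{n=0}^N\sigma^nb_n$. Multiply \eqref{rec} by $\sigma^n$ and sum. Since $\sigma\le\sigma_0/4$, this gives
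\[
A_0\le\alpha,\qquad
B_N\le\mu\bigl(\beta+8\sqrt T A_N^2\bigr),\qquad
A_{N+1}\le\alpha+4\sigma\sqrt T\,A_NB_N .
\]
If $A_N\le2\alpha$, then $B_N\le\mu(\beta+32\alpha^2\sqrt T)$, and therefore
\[
A_{N+1}\le\alpha+\alpha\,\sigma\mu\bigl(8\beta\sqrt T+256\alpha^2T\bigr)\le2\alpha
\]
by the choice of $\sigma$. By induction, $A_N$ and $B_N$ are bounded independently of $N$.

Recall that $\|\psi_n(T)\|_2\le a_n$, and that $\|\partial_t\phi_n(T)\|_2$ and $\|\partial_x\phi_n(T)\|_2$ are at most $b_n$. By \eqref{series}, the functions $\psi(T)$, $\partial_t\phi(T)$ and $\partial_x\phi(T)$ belong to $G^{\sigma,0}$. Since $\phi(T)\in L^2$, also $\phi(T)\in G^{\sigma,1}$. Now \eqref{emb} gives the theorem, with $c=c_1/2$. \qed

\section{Two complements}

\subsection{Global existence}\label{sec:global}
The recursion \eqref{rec} also proves the global existence quoted in the introduction. Let $U=(\psi,\phi,\partial_t\phi)$ and $X_k=H^k\times H^{k+1}\times H^k$ for integers $k\ge1$. The linear part of \eqref{DKG} generates a strongly continuous group on $X_k$. The quadratic part is locally Lipschitz on $X_k$, with norm at most $C_k\|U\|_{X_1}\|U\|_{X_k}$. By the textbook local theory and Gronwall's inequality, data in $\bigcap_kX_k$ have a unique local solution in $\bigcap_kX_k$, and it continues as long as $\|U\|_{X_1}$ stays bounded.

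Step 1 is valid on any interval $[0,T]$ on which this solution exists. It bounds $a_0$, $b_0$, $a_1$, $b_1$, in that order, by polynomials in $\sqrt T$. Together with $\|\phi(t)\|_2\le\|\phi(0)\|_2+Tb_0$, these four numbers control $\|U\|_{X_1}$ on $[0,T]$. Hence the solution is global.

\subsection{The exponent $3/2$}\label{sec:bessel}
For $m>0$ the explicit Klein--Gordon kernel gives a slightly better rate.

\begin{proposition}
Theorem~\ref{main} holds with $\sigma(t)=c\,(1+|t|)^{-1}(1+m|t|)^{-1/2}$.
\end{proposition}

\begin{proof}
We use two classical facts, recalled for instance in \cite[Section 2.1]{ST2}. First, the solution of $(\partial_t^2-\partial_x^2+m^2)w=F$ with zero data is
\[
w(t,x)=\frac12\int_0^t\int_{x-t+\tau}^{x+t-\tau}J_0\bigl(m\sqrt{\lambda\nu}\bigr)F(\tau,z)\,dz\,d\tau,
\]
where $\lambda=(t-\tau)-(x-z)$ and $\nu=(t-\tau)+(x-z)$ lie in $[0,2T]$. Second, the Bessel function $J_0$ is entire and even, with $J_0(0)=1$ and $|J_0'(\zeta)|=|J_1(\zeta)|\le C\zeta^{-1/2}$ for $\zeta>0$. Here and below $C\ge1$ denotes absolute constants.

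We have $(\partial_t-\partial_x)\lambda=2$ and $(\partial_t-\partial_x)\nu=0$. So $p=w_t-w_x$ equals
\[
\int_0^tF(\tau,x-t+\tau)\,d\tau
+\frac m2\int_0^t\int_{x-t+\tau}^{x+t-\tau}\sqrt{\nu/\lambda}\;J_0'\bigl(m\sqrt{\lambda\nu}\bigr)F(\tau,z)\,dz\,d\tau .
\]
Let $h_\pm(y)=\int_0^T|F(\tau,y\pm\tau)|\,d\tau$. When $x=y+t$ we have $z=y+\lambda+\tau$, and hence
\[
P(y)\le h_+(y)+Cm^{1/2}T^{1/4}\int_0^{2T}\lambda^{-3/4}h_+(y+\lambda)\,d\lambda .
\]
Minkowski's inequality gives $\|P\|_2\le C\sqrt\mu\,\|h_+\|_2$. By reflection in $x$, also $\|Q\|_2\le C\sqrt\mu\,\|h_-\|_2$.

Now take $F=2\re\sum_{j+k=n}\bar u_jv_k$. By Cauchy--Schwarz,
\[
\int_0^T|u_jv_k|(\tau,y+\tau)\,d\tau\le a_k\Bigl(\int_0^T|u_j(\tau,y+\tau)|^2\,d\tau\Bigr)^{1/2},
\]
and the right side has $L^2_y$ norm at most $\sqrt T\,a_ja_k$. Along the lines $x=y-\tau$ the same holds with the roles of $u_j$ and $v_k$ exchanged. Thus $\|h_\pm\|_2\le2\sqrt T\sum_{j+k=n}a_ja_k$.

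The difference $\phi_n-w$ solves the homogeneous equation, so $W(\phi_n-w)\le\sqrt\mu\,\beta_n$ by Lemma~\ref{energy}. Since $W$ is subadditive, \eqref{rec} holds with $\mu$ replaced by $C\sqrt\mu$. Step 2 applies unchanged with this replacement.
\end{proof}

\end{document}
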